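\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\XX}{\mathbb{X}}

\begin{document}

\title[A short proof of the cluster realization of Weyl groups]
{A short proof of the cluster realization of Weyl groups}
\author{Claude}
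\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoue, Ishibashi and Oya attached a weighted quiver $Q_m(\g)$ to a
symmetrizable Kac-Moody Lie algebra $\g$ and an integer $m\ge2$. They embedded
the Weyl group into the peripheral subgroup of its cluster modular group, and
the root lattice equivariantly into its group of monomial Casimirs. We give a
short proof of this theorem in the same generality. A word in the generators
acts on the cluster $\A$-variables by a closed formula which depends only on the
corresponding Weyl group element, so no braid relation has to be checked. The
proof needs no formula for the $\X$-transformations, no tropical computation,
and neither sign-coherence nor positivity. Apart from two identities for a
single mutation, the only result taken from cluster theory is the Laurent
phenomenon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

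\subsection{Backgrounds}
A \emph{weighted quiver} $Q$ gives rise to a cluster algebra in the sense of
Fomin-Zelevinsky \cite{FZ1}, and to a \emph{cluster ensemble}
$p:\A_{|Q|}\to\X_{|Q|}$ in the sense of Fock-Goncharov \cite{FG}. Their
symmetries form the \emph{cluster modular group} $\Gamma_{|Q|}$. The symmetries
which fix the image of $p$ pointwise form the \emph{peripheral subgroup}
$P_{|Q|}$. The space $\X_{|Q|}$ is Poisson, and $\Gamma_{|Q|}$ acts on the group
$Z(\X_{|Q|})$ of its monomial Casimirs.

Weyl groups enter this picture through a mutation sequence attached to an
oriented cycle, which goes back to Bucher \cite{Bu}. In type $A$ it was used by
Goncharov-Shen \cite{GS16} to describe the Weyl group action at a puncture of a
surface, and by Inoue-Lam-Pylyavskyy \cite{ILP} to describe geometric
$R$-matrices.

\subsection{Realization of Weyl groups}
Let $\g$ be a symmetrizable Kac-Moody Lie algebra, with Weyl group
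$W(\g)=\langle r_s\mid s\in S\rangle$ and root lattice $L(\g)$. From a Coxeter
quiver of $\g$ and an integer $m\ge2$, Inoue-Ishibashi-Oya \cite{IIO} built a
weighted quiver $Q_m(\g)$ which has one cycle $P_s=(v^s_1,\dots,v^s_m)$ for each
$s\in S$. Write $R(s)$ for the mutation sequence attached to $P_s$. The aim of
this paper is a short proof of their main theorem.

\begin{introthm}[{\cite[Theorem 1]{IIO}}; Theorem \ref{thm:main}]\label{intro:main}
For every $\g$, every Coxeter quiver and every $m\ge2$, the following hold.
\begin{enumerate}
\item The assignment $r_s\mapsto R(s)$ extends to an injective homomorphism
$\phi_m:W(\g)\to P_{|Q_m(\g)|}$.
\item The root lattice $L(\g)$ embeds $W(\g)$-equivariantly into
$Z(\X_{|Q_m(\g)|})$.
\end{enumerate}
\end{introthm}

Each cycle $P_s$ carries a Laurent polynomial $f_s$, its \emph{potential}. Put
$f^\alpha:=\prod_sf_s^{c_s}$ for $\alpha=\sum_sc_s\alpha_s\in L(\g)$, and let
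$\varpi_t$ $(t\in S)$ be fundamental weights. We obtain
Theorem~\ref{intro:main} from the following formula.

\begin{introthm}[Theorem \ref{thm:formula}]\label{intro:formula}
For any expression $w=r_{s_1}\cdots r_{s_k}$, reduced or not,
\[
 (R(s_1)\cdots R(s_k))^*A^t_j=f^{\varpi_t-w^{-1}\varpi_t}\,A^t_j .
\]
\end{introthm}

The argument has three steps.
\begin{itemize}
\item[(a)] A mutation on a cycle shortens the cycle and merges two terms of its
potential. An induction on the length then shows that $R(s)$ preserves the
quiver and multiplies the variables on $P_s$ by $f_s$.
Theorem~\ref{intro:formula} follows from the homogeneity of the potentials.
\item[(b)] By the Laurent phenomenon, applied to a mutation sequence and to its
inverse, an element of $\Gamma_{|Q|}$ is determined by its action on the
$A$-variables. So Theorem~\ref{intro:formula} yields all the relations of
$W(\g)$ at once.
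\item[(c)] The exponents of a monomial Casimir mutate as the degrees of
$A$-variables do. So the action on Casimirs can also be read off from (a).
\end{itemize}

\subsection{Related works}
We compare this with the earlier arguments and record what is borrowed from
them.

\medskip
\paragraph{\textbf{The original proof}}
In \cite[\S3]{IIO}, the invariance of the quiver is obtained by following its
arrows through the mutation sequence, on the basis of the type $A$ analysis of
\cite{ILP}. The intermediate tropical coefficients and $A$-variables are then
computed, followed by the $F$-polynomials and the $\X$-transformation. The braid
relations are reduced to the cases $A_2$, $B_2$ and $G_2$. They are transferred
from $\A$ to $\X$ by the synchronicity theorem \cite{Na}, which is proved there
from the sign-coherence and positivity theorems of \cite{GHKK}. None of these
steps is needed here. We do take from \cite{IIO} the statement of
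Proposition~\ref{prop:R}, the observation that the $f_s$ transform as roots, and
the embedding of $L(\g)$ together with its use for injectivity. The further
results of \cite{IIO}, on Donaldson-Thomas transformations and on moduli spaces,
are not treated in this paper.

\medskip
\paragraph{\textbf{Reflections along cycles}}
For skew-symmetric quivers, the transformation attached to one cycle was
determined in \cite[Theorem 7.7]{GS16}. Masuda-Okubo-Tsuda \cite{MOT} gave a
combinatorial treatment of its action on $X$-variables, again for
skew-symmetric quivers, and proved relations for several configurations of two
cycles. Induction on the length of a cycle is used there and in
\cite[Lemma 3.4]{In}. We run the same induction on the potential, which makes it
unnecessary to know the intermediate quivers away from the cycle. For a
triangulated surface, the merging of two terms is the additivity of Penner's
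$h$-lengths \cite{Pe}, and the rescaling is the change of tagging of
Fomin-Thurston \cite{FT}.

\medskip
\paragraph{\textbf{The geometric action}}
In finite type, Goncharov-Shen \cite{GS16,GS19} obtain the Weyl group relations
by identifying the mutation sequences with an action on a moduli space of local
systems; see also \cite{FP}. That action is defined along torus orbits by means
of the potentials. Theorem~\ref{intro:formula} is modelled on this definition,
but needs no moduli space and holds in every Kac-Moody type.

\medskip
\paragraph{\textbf{Periodicity and gradings}}
The statement in (b) is known; see \cite{Na} and the references there. Our proof
of it combines two existing ideas. Denominators do not depend on coefficients,
which Cao-Li \cite{CL} used to compare exchange graphs, and the exchange matrix
can be recovered from the invariant $2$-form, as in
Gekhtman-Shapiro-Vainshtein \cite{GSV08}. Step (c) is a form of the standard
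relation between the kernel of the exchange matrix, Casimirs and gradings
\cite[\S2]{FG}, \cite{Gr}. Both steps are proved in full below.

\subsection{Organization of the paper}
In \S\ref{sec:cluster} we fix the conventions and prove the two general lemmas
behind (b) and (c). In \S\ref{sec:weyl} we recall the quiver $Q_m(\g)$ and prove
Theorems \ref{intro:main} and \ref{intro:formula}. The induction in (a) is
carried out in \S\ref{subsec:proof}.

\section{Notation and basic facts in cluster algebra}\label{sec:cluster}

\subsection{Seed mutation}
Our conventions are those of \cite{IIO}. A \emph{weighted quiver} $Q=(\ve,d)$ on
a finite set $I$ consists of an integer matrix $\ve=(\ve_{ij})_{i,j\in I}$ and
positive integers $d_i$ with $\ve_{ij}d_j=-\ve_{ji}d_i$. A \emph{seed}
$(Q,\bA,\bX)$ has in addition two tuples $\bA=(A_i)_{i\in I}$ and
$\bX=(X_i)_{i\in I}$, each algebraically independent over $\C$. Write
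$[a]_+:=\max\{a,0\}$. The \emph{mutation} $\mu_k$ keeps $d$ and the $A_j$ with
$j\ne k$, negates the $k$-th row and column of $\ve$, and is otherwise given by
\begin{align}
 \ve'_{ij}&=\ve_{ij}+\tfrac12\bigl(|\ve_{ik}|\ve_{kj}+\ve_{ik}|\ve_{kj}|\bigr)
   \qquad(i,j\ne k),\label{eq:e}\\
 A_kA'_k&=\prod_jA_j^{[\ve_{kj}]_+}+\prod_jA_j^{[-\ve_{kj}]_+},\label{eq:A}\\
 X'_k&=X_k^{-1},\qquad
 X'_j=X_jX_k^{[\ve_{jk}]_+}(1+X_k)^{-\ve_{jk}}\qquad(j\ne k).\label{eq:X}
\end{align}
It is an involution.

\medskip
\paragraph{\textbf{The cluster modular group}}
A \emph{mutation sequence} is a composite, read from right to left, of mutations
and permutations of the labels. It is \emph{trivial} if it returns the whole
seed $(Q,\bA,\bX)$. The sequences which return $Q$, taken modulo the trivial
ones, form the group $\Gamma_{|Q|}$. For such a sequence $\phi$, let $\phi^*$ be
the automorphism of $\C(\bA)$, or of $\C(\bX)$, which sends each variable to the
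variable with the same label in $\phi(Q,\bA,\bX)$. Then
$(\phi\psi)^*=\psi^*\phi^*$, so $\Gamma_{|Q|}$ acts on functions from the left
through $\phi\mapsto(\phi^{-1})^*$.

\subsection{Cluster ensemble}
In the chart of a seed, the ensemble map and the $2$-form on $\A_{|Q|}$ are
\[
 \hX_i:=p^*X_i=\prod_jA_j^{\ve_{ij}},\qquad
 \Omega:=\sum_{i,j}d_i^{-1}\ve_{ij}\,
 \frac{\mathrm{d}A_i}{A_i}\wedge\frac{\mathrm{d}A_j}{A_j}.
\]
We quote three standard facts. The first two are direct consequences of
\eqref{eq:e} and \eqref{eq:A}, and the third is the Laurent phenomenon.
\begin{itemize}
\item[(F1)] Under a mutation, the $\hX_i$ change by the rule \eqref{eq:X}
\cite[Proposition 3.9]{FZ4}.
\item[(F2)] The form $\Omega$ is unchanged by a mutation \cite{GSV05},
\cite[\S2]{FG}.
\item[(F3)] If a mutation sequence neither mutates nor moves the vertices of a
subset $J\subset I$, then the $A$-variables it produces lie in
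$\Z[A_j\mid j\in J][A_i^{\pm1}\mid i\notin J]$
\cite[Proposition 11.2]{FZ2}, \cite[Theorem 3.3.6]{FWZ}.
\end{itemize}

The peripheral subgroup and the group of monomial Casimirs are
\begin{align*}
 P_{|Q|}&=\{\phi\in\Gamma_{|Q|}\mid\phi^*\hX_i=\hX_i\text{ for all }i\},\\
 Z(\X_{|Q|})&=\Bigl\{\bX^\beta:=\prod_iX_i^{\beta_i}\Bigm|\beta\in\Z^I,\
 \sum_i\beta_i\ve_{ij}=0\text{ for all }j\Bigr\}.
\end{align*}
Thus $\bX^\beta$ is a Casimir if and only if $\prod_i\hX_i^{\beta_i}=1$.

\begin{lem}\label{lem:casimir}
Let $\bX^\beta$ be a Casimir, and put $\deg A_j:=d_j\beta_j$. For any seed
$(Q',\bA',\bX')$ obtained by a mutation sequence, there is $\beta'\in\Z^I$ such
that $\bX^\beta=(\bX')^{\beta'}$ and each $A'_j$ is homogeneous of degree
$d'_j\beta'_j$.
\end{lem}

\begin{proof}
For a permutation this is clear. For a mutation $\mu_k$, put
\[
 b:=\sum_j\beta_j[\ve_{jk}]_+=\sum_j\beta_j[-\ve_{jk}]_+,\qquad
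 \beta'_k:=b-\beta_k,\qquad\beta'_j:=\beta_j\quad(j\ne k).
\]
Then \eqref{eq:X} gives $(\bX')^{\beta'}=\bX^\beta$. Since
$[\pm\ve_{kj}]_+d_j=d_k[\mp\ve_{jk}]_+$, both monomials in \eqref{eq:A} have
degree $d_kb$, so $\deg A'_k=d_k\beta'_k$. By (F1) we also have
$\prod_i(\hX'_i)^{\beta'_i}=\prod_i\hX_i^{\beta_i}=1$. Hence $(\bX')^{\beta'}$
is a Casimir of the new seed, and the argument can be repeated.
\end{proof}

\subsection{Periodicity}

\begin{lem}\label{lem:period}
A mutation sequence $\phi$ which returns $(Q,\bA)$ is trivial. Hence an element
of $\Gamma_{|Q|}$ is determined by its action on the $A$-variables.
\end{lem}

\begin{proof}
For each $i\in I$, adjoin a vertex $i'$ with weight $d_i$ and $A$-variable
$y_i$. Put $\ve_{ii'}=-\ve_{i'i}=1$, the other new entries being zero. Apply
$\phi$ to this extension, leaving the new vertices alone, and let $B_i$
$(i\in I)$ be the resulting $A$-variables. By (F3) they lie in
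$\Z[\by][\bA^{\pm1}]$.

By \eqref{eq:A}, $B_i$ is a quotient of two polynomials in $\bA$ and $\by$ with
positive coefficients. Setting all $y_j=1$ recovers the mutations of $(Q,\bA)$,
and so turns this quotient into $A_i$. No cancellation occurs in the numerator
or the denominator, so their highest and lowest degrees in each $A_j$ are
unaffected. Hence the highest and the lowest degree of $B_i$ in $A_j$ both equal
$\delta_{ij}$. This means that $B_i=g_iA_i$ with $g_i\in\Z[\by]$ and
$g_i(1,\dots,1)=1$. Now (F3) for $\phi^{-1}$ says that $A_i=g_i^{-1}B_i$ lies in
$\Z[\by][B_j^{\pm1}\mid j\in I]$. As the $B_j$ and $y_j$ are algebraically
independent, $g_i$ is a unit of $\Z[\by]$. Thus $g_i=1$.

So $\phi$ returns all the $A$-variables of the extension, as well as its
weights. By (F2) it returns the extended matrix too, and therefore the monomials
$\hX_i=y_i\prod_{j\in I}A_j^{\ve_{ij}}$ $(i\in I)$. These are algebraically
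independent, and by (F1) they are transformed by the same rational functions as
the $X_i$. Hence $\phi$ returns $\bX$.
\end{proof}

\section{Weyl group action}\label{sec:weyl}

\subsection{The Weyl group of a Kac-Moody Lie algebra}
Let $C=(C_{st})_{s,t\in S}$ be the generalized Cartan matrix of $\g$, and fix
positive integers $d_s$ with $d_sC_{st}=d_tC_{ts}$. The simple roots
$\alpha_s\in\mathfrak h^*$ are linearly independent, as are the simple coroots
$\alpha_s^\vee\in\mathfrak h$, and $\langle\alpha_s^\vee,\alpha_t\rangle=C_{st}$.
Choose $\varpi_t\in\mathfrak h^*$ with
$\langle\alpha_s^\vee,\varpi_t\rangle=\delta_{st}$. The group
$W(\g)\subset GL(\mathfrak h^*)$ is generated by the involutions
$r_s:\lambda\mapsto\lambda-\langle\alpha_s^\vee,\lambda\rangle\alpha_s$. In
particular,
\begin{equation}\label{eq:refl}
 r_s\alpha_t=\alpha_t-C_{st}\alpha_s,\qquad
 r_s\varpi_t=\varpi_t-\delta_{st}\alpha_s.
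\end{equation}
The action on $L(\g)=\bigoplus_s\Z\alpha_s$ is faithful, because every $w\ne1$
sends some simple root to a negative root \cite[Lemma 3.11]{Kac}.

\subsection{The quiver $Q_m(\g)$}
A \emph{Coxeter quiver} of $\g$ is a weighted quiver on $S$ with weights $d_s$
and with $|\ve_{st}|=-C_{ts}$ for $s\ne t$. Fix one, let $m\ge2$, and write
$\Z_m:=\Z/m\Z$. The quiver $Q_m(\g)$ of \cite[\S3.2]{IIO} has vertices $v^s_i$
$(s\in S,\ i\in\Z_m)$ of weight $d_s$. It has the arrows $v^s_i\to v^s_{i+1}$,
and each arrow $s\to t$ of the Coxeter quiver contributes
$v^t_{i+1}\to v^s_i\to v^t_i$. In terms of the exchange matrix,
\begin{equation}\label{eq:Qm}
 \ve_{v^s_i,v^t_j}=
 \begin{cases}
  \delta_{j,i+1}-\delta_{j,i-1}&t=s,\\
  \ve_{st}(\delta_{j,i}-\delta_{j,i+1})&t\ne s,\ \ve_{st}\ge0,\\
  \ve_{st}(\delta_{j,i}-\delta_{j,i-1})&t\ne s,\ \ve_{st}<0.
 \end{cases}
\end{equation}
We write $A^s_i$, $X^s_i$, $\hX^s_i$ for the variables at $v^s_i$, and
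$P_s:=(v^s_1,\dots,v^s_m)$. Put
\[
 M^s_i:=\prod_{t\ne s}(A^t_i)^{[-\ve_{st}]_+}(A^t_{i+1})^{[\ve_{st}]_+},\qquad
 h^s_i:=\frac{M^s_i}{A^s_iA^s_{i+1}},\qquad
 f_s:=\sum_{i\in\Z_m}h^s_i.
\]
The following properties are immediate from these formulae.
\begin{itemize}
\item[(Q1)] We have $\hX^s_i=h^s_{i-1}/h^s_i$, which restates \eqref{eq:Qm}. The
monomials $M^s_{i-1}$ and $M^s_i$ are coprime, since $m\ge2$.
\item[(Q2)] For all $s,t\in S$, including $s=t$, the Laurent monomial $h^s_i$
has total degree $-C_{ts}$ in the variables on $P_t$.
\end{itemize}

\subsection{Weyl group action on the cluster ensemble}\label{subsec:action}
For a sequence $P=(u_1,\dots,u_m)$ of distinct vertices of a weighted quiver,
define
\begin{equation}\label{eq:R}
 R(P):=\mu_{u_1}\cdots\mu_{u_{m-2}}\circ(u_{m-1}\ u_m)\circ
 \mu_{u_m}\mu_{u_{m-1}}\circ\mu_{u_{m-2}}\cdots\mu_{u_1}.
\end{equation}
The mutation sequences of \cite{IIO} are
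$R(s,i):=R(v^s_i,v^s_{i+1},\dots,v^s_{i+m-1})$.

\begin{prop}\label{prop:R}
The sequence $R(s,i)$ returns the quiver $Q_m(\g)$, and
$R(s,i)^*A^t_j=f_s^{\delta_{st}}A^t_j$ for all $t\in S$ and $j\in\Z_m$.
\end{prop}

The proof is given in \S\ref{subsec:proof}. By Lemma~\ref{lem:period}, the class
of $R(s,i)$ in $\Gamma_{|Q_m(\g)|}$ does not depend on $i$. This class is
$R(s)$. From (Q2) we get
\begin{equation}\label{eq:h}
 R(s)^*h^t_j=f_s^{-C_{st}}\,h^t_j .
\end{equation}
Summing over $j$ and comparing with \eqref{eq:refl}, we find
\begin{equation}\label{eq:f}
 R(s)^*f^\alpha=f^{r_s\alpha}\qquad(\alpha\in L(\g)),
\end{equation}
where $f^\alpha:=\prod_tf_t^{c_t}$ for $\alpha=\sum_tc_t\alpha_t$.

\begin{thm}\label{thm:formula}
Let $s_1,\dots,s_k\in S$ be arbitrary, and put $w:=r_{s_1}\cdots r_{s_k}$ and
$\phi:=R(s_1)\cdots R(s_k)$. Then $\varpi_t-w^{-1}\varpi_t\in L(\g)$ and
\[
 \phi^*A^t_j=f^{\varpi_t-w^{-1}\varpi_t}\,A^t_j\qquad(t\in S,\ j\in\Z_m).
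\]
\end{thm}

\begin{proof}
This is clear for $k=0$. If it holds for $(w,\phi)$, then
Proposition~\ref{prop:R} and \eqref{eq:f} give
\[
 (\phi R(s))^*A^t_j=R(s)^*\bigl(f^{\varpi_t-w^{-1}\varpi_t}A^t_j\bigr)
 =f^{\,r_s(\varpi_t-w^{-1}\varpi_t)+\delta_{st}\alpha_s}A^t_j .
\]
The exponent lies in $L(\g)$, and it equals $\varpi_t-(wr_s)^{-1}\varpi_t$ by
\eqref{eq:refl}.
\end{proof}

\begin{example}[Type $G_2$]
Let $S=\{s,t\}$, $C_{st}=-3$ and $C_{ts}=-1$. Then $\varpi_s=2\alpha_s+\alpha_t$
and $\varpi_t=3\alpha_s+2\alpha_t$. Since $(r_sr_t)^3=(r_tr_s)^3=-1$, both
$(R(s)R(t))^3$ and $(R(t)R(s))^3$ act by
\[
 A^s_j\mapsto f_s^4f_t^2A^s_j,\qquad A^t_j\mapsto f_s^6f_t^4A^t_j .
\]
\end{example}

We can now prove the main theorem. Put $\XX_t:=\prod_{j\in\Z_m}X^t_j$, and
$\XX^\alpha:=\prod_t\XX_t^{c_t}$ for $\alpha=\sum_tc_t\alpha_t\in L(\g)$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item There is a unique homomorphism $\phi_m:W(\g)\to P_{|Q_m(\g)|}$ with
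$\phi_m(r_s)=R(s)$ for all $s\in S$, and it is injective.
\item The map $\alpha\mapsto\XX^\alpha$ is an embedding
$L(\g)\to Z(\X_{|Q_m(\g)|})$. It is $W(\g)$-equivariant, that is,
$\phi_m(w^{-1})^*\XX^\alpha=\XX^{w\alpha}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:formula} and Lemma~\ref{lem:period}, the element
$R(s_1)\cdots R(s_k)$ of $\Gamma_{|Q_m(\g)|}$ depends only on
$w=r_{s_1}\cdots r_{s_k}$. Call it $\phi_m(w)$. Concatenation of words shows
that $\phi_m$ is a homomorphism, and it is unique since the $r_s$ generate
$W(\g)$. By \eqref{eq:h}, each $R(s)$ fixes $\hX^t_j=h^t_{j-1}/h^t_j$. So the
image of $\phi_m$ lies in $P_{|Q_m(\g)|}$.

By (Q1) we have $\prod_j\hX^t_j=1$, so $\XX_t$ is a Casimir. The $\XX_t$ involve
disjoint sets of variables, so $\alpha\mapsto\XX^\alpha$ is an embedding. Apply
Lemma~\ref{lem:casimir} to $\XX_t$ and the sequence $R(s,1)$. The variables on
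$P_t$ have degree $d_t$, and all others have degree $0$. By (Q2),
$\deg f_s=-d_tC_{ts}=-d_sC_{st}$. The new variable $f_s^{\delta_{su}}A^u_j$ at
$v^u_j$ therefore has degree $d_u(\delta_{tu}-\delta_{su}C_{st})$, and the lemma
gives
\[
 \XX_t=R(s)^*\bigl(\XX_t\,\XX_s^{-C_{st}}\bigr)=R(s)^*\XX^{r_s\alpha_t}.
\]
Since $r_s^2=1$, it follows that $R(s)^*\XX^\alpha=\XX^{r_s\alpha}$ for all
$\alpha\in L(\g)$. This proves (2).

Finally, if $\phi_m(w)=1$, then $w$ acts trivially on $L(\g)$ by (2), so $w=1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:R}}\label{subsec:proof}
We turn (Q1) into a definition which is stable under shortening the cycle.

\begin{definition}
In an arbitrary seed, let $P$ be a sequence of $m\ge2$ distinct vertices of
equal weight, named $1,\dots,m$ and read modulo $m$. We call $P$ a
\emph{telescoping cycle} if we are given monomials $M_1,\dots,M_m$ in the
$A$-variables outside $P$, with non-negative exponents, such that for every $i$
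the monomials $M_{i-1}$ and $M_i$ are coprime and
\begin{equation}\label{eq:cycle}
 \hX_i=\frac{h_{i-1}}{h_i}=\frac{A_{i+1}M_{i-1}}{A_{i-1}M_i},
 \qquad\text{where }h_i:=\frac{M_i}{A_iA_{i+1}}.
\end{equation}
Its \emph{potential} is $f:=h_1+\dots+h_m$.
\end{definition}

Note that \eqref{eq:cycle} prescribes the rows of $\ve$ indexed by $P$. By (Q1),
every cyclic rotation of $P_s$ is a telescoping cycle with potential $f_s$. So
Proposition~\ref{prop:R} is a special case of the next lemma.

\begin{lem}\label{lem:cycle}
Let $P$ be a telescoping cycle with potential $f$. Then $R(P)$ returns the
quiver, multiplies the $A$-variables on $P$ by $f$, and fixes the other
$A$-variables.
\end{lem}

\begin{proof}
The last assertion is clear from \eqref{eq:R}. We prove the others by induction
on $m$.

Let $m=2$, so that $R(P)=(1\ 2)\circ\mu_2\mu_1$. We have
$\hX_1=M_2/M_1=\hX_2^{-1}$. Thus $\ve_{12}=\ve_{21}=0$, and the rows $1$ and $2$
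of $\ve$ are opposite. As $d_1=d_2$, so are the columns $1$ and $2$. Neither
mutation alters the row or column of the other vertex, and their contributions
to \eqref{eq:e} cancel. Hence $\mu_2\mu_1$ only negates these two rows and
columns, which is the same as interchanging them. The new variables at $1$ and
$2$ are
\[
 \frac{M_1+M_2}{A_1}=fA_2,\qquad\frac{M_1+M_2}{A_2}=fA_1 .
\]
Applying the transposition $(1\ 2)$ gives the claim.

Let $m\ge3$, so that $R(P)=\mu_1\circ R(P')\circ\mu_1$ with $P':=(2,\dots,m)$.
The numerator and the denominator on the right of \eqref{eq:cycle} are now
coprime. So the exchange relation at the vertex $1$ is
\begin{equation}\label{eq:merge}
 A_1A'_1=A_2M_m+A_mM_1,\qquad\text{that is,}\qquad
 h_m+h_1=\frac{A'_1}{A_mA_2}.
\end{equation}
By \eqref{eq:cycle} we have $\ve_{21}=-1$, $\ve_{m1}=1$, and $\ve_{i1}=0$ for
$2<i<m$. Since $\hX_1=h_m/h_1$, (F1) gives
\[
 \hX'_2=\hX_2(1+\hX_1)=\frac{h_m+h_1}{h_2},\qquad
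 \hX'_m=\frac{\hX_m\hX_1}{1+\hX_1}=\frac{h_{m-1}}{h_m+h_1},
\]
and $\hX'_i=\hX_i$ for $2<i<m$. In view of \eqref{eq:merge}, this says that $P'$
is a telescoping cycle of the mutated seed, with monomials
$M_2,\dots,M_{m-1},A'_1$. Coprimality holds because $A'_1$ is a new variable.
The potential of $P'$ is $h_2+\dots+h_{m-1}+(h_m+h_1)=f$.

By the induction hypothesis, $R(P')$ returns the quiver $\mu_1(Q)$ and multiplies
$A_2,\dots,A_m$ by $f$, while it fixes $A'_1$, $M_1$ and $M_m$. The last
mutation $\mu_1$ therefore restores $Q$, and it places at the vertex $1$ the
variable
\[
 \frac{(fA_2)M_m+(fA_m)M_1}{A'_1}=fA_1 .\qedhere
\]
\end{proof}

\begin{remark}
The quiver $Q_m(\g)$ entered the proofs only through (Q1) and (Q2). Hence
Theorems \ref{thm:formula} and \ref{thm:main} hold for any weighted quiver which
contains disjoint telescoping cycles $P_s$ $(s\in S)$ of weights $d_s$
satisfying (Q2). The cycles may have different lengths, and they need not cover
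the quiver.
\end{remark}

\end{document}
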